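\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mth}{Main theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\fall}[2]{\langle #1\rangle_{#2}}

\title{A direct proof of the Li--Wakabayashi formula\\
for sums of interpolated multiple $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of interpolated multiple $q$-zeta values of given weight, depth and
$i$-heights have a generating function which Li and Wakabayashi evaluated by
basic hypergeometric series. We give a short proof of their formula in full
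generality. The defining series is summed directly by geometric series, and the
parameters of the formula are read off from one rational function. The proof
needs neither multiple polylogarithms nor $q$-difference equations.
\end{abstract}

\tableofcontents

\section{Introduction/Main theorem}\label{Intro}

An index is a non-empty tuple $\bk=(k_1,\ldots,k_l)$ of positive integers. It has
weight $\wt(\bk)=k_1+\cdots+k_l$, depth $\dep(\bk)=l$ and $i$-height
$\sharp\{j\mid k_j>i\}$, and it is admissible if $k_1\geq2$.

Let $q$ be a formal parameter, and write $q_1=1-q$ and $[n]=(1-q^n)/q_1$ for any
integer $n$. The multiple $q$-zeta value of an admissible index (see \cite{B}) is
$$
\zeta_q(\bk)=\sum_{m_1>\cdots>m_l\geq1}f_{k_1}(m_1)\cdots f_{k_l}(m_l),
\qquad f_k(n)=\frac{q^{(k-1)n}}{[n]^k}.
$$
Following Yamamoto's construction \cite{Y} for ordinary multiple zeta values,
Wakabayashi \cite{W} introduced the interpolated values ($t$-$q$MZVs)
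$$
\zeta_q^t(\bk)=\sum_{\bp}q_1^{\wt(\bk)-\wt(\bp)}\,t^{\,l-\dep(\bp)}\,\zeta_q(\bp).
$$
This sum has one term for each of the $3^{l-1}$ ways to replace the boxes in
$\bp=(k_1\,\square\cdots\square\,k_l)$ by ``$,$'', ``$+$'' or ``$-1+$''.

Fix a positive integer $r$. The object of this paper is the generating function
$$
\Psi_0^t=\sum_{\bk:\ \text{admissible}}\zeta_q^t(\bk)\,
u_1^{k-l-h_1-\cdots-h_r}u_2^{l-h_1}u_3^{h_1-h_2}\cdots
u_{r+1}^{h_{r-1}-h_r}u_{r+2}^{h_r},
$$
where $k$, $l$ and $h_i$ are the weight, depth and $i$-height of $\bk$. It belongs
to the ring $\cR=\Q[t][[q,u_1,\ldots,u_{r+2}]]$. Such functions go back to Ohno and
Zagier \cite{OZ}. Further cases were evaluated in \cite{AKO,Li08,LQ} for $q\to1$,
and in \cite{Li10,OT,T} for general $q$. Li and Wakabayashi \cite{LW} settled the
case of arbitrary $r$, $q$ and $t$.

Their formula requires some notation. We write
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a_1,\ldots,a_p;q)_n=\prod_i(a_i;q)_n$, and
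$$
{}_{p+1}\phi_p\left[\begin{array}{c}a_1,\ldots,a_{p+1}\\ b_1,\ldots,b_p\end{array};q,z\right]
=\sum_{n\geq0}\frac{(a_1,\ldots,a_{p+1};q)_n}{(q,b_1,\ldots,b_p;q)_n}z^n.
$$
The $q$-Stirling numbers of the second kind are given by $S_q(0,0)=1$,
$$
S_q(n,k)=q^{k-1}S_q(n-1,k-1)+[k]S_q(n-1,k)\qquad(0<k\leq n),
$$
and $S_q(n,k)=0$ in all other cases. Put $\lambda=1+q_1u_1$, $x_1=u_1/\lambda$ and,
for $2\leq j\leq r+2$,
\begin{equation}\label{xj}
x_j=\frac1{u_1^{r+2-j}}\left\{\sum_{k=j}^{r+1}\binom{k-2}{j-2}(-q_1u_1)^{k-j}
(u_1^{r+2-k}u_k-u_{r+2})+\frac{u_{r+2}}{\lambda^{j-1}}\right\}.
\end{equation}
Define $\alpha_1,\ldots,\alpha_{r+1}$ and $\beta_1,\ldots,\beta_{r+1}$ through their
elementary symmetric functions, by the following identities in a variable $s$:
\begin{equation}\label{ab}
\begin{aligned}
\prod_{i=1}^{r+1}(1+\alpha_is)&=1+\{(1-t)x_2-x_1\}s+(1-t)\sum_{j=2}^{r+1}(x_{j+1}-x_1x_j)s^j,\\
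\prod_{i=1}^{r+1}(1+\beta_is)&=1-(x_1+tx_2)s-t\sum_{j=2}^{r+1}(x_{j+1}-x_1x_j)s^j.
\end{aligned}
\end{equation}
Finally, set
$$
a_i=\frac{q}{1+q_1\alpha_i},\qquad b_i=\frac{q^2}{1+q_1\beta_i},\qquad
z=\frac{b_1\cdots b_{r+1}}{q^ra_1\cdots a_{r+1}}.
$$

\begin{mth}[Li--Wakabayashi \cite{LW}]
For every positive integer $r$,
$$
\Psi_0^t=\frac{\lambda^2}{D}\sum_{j=0}^{r-1}A_j\widetilde{B}_j\
{}_{r+2}\phi_{r+1}\left[\begin{array}{c}q^{j+1},a_1q^j,\ldots,a_{r+1}q^j\\
b_1q^j,\ldots,b_{r+1}q^j\end{array};q,z\right],
$$
where
\begin{align*}
D&=1-qu_1-t(1-qu_1)\sum_{k=2}^{r+1}q^{k-2}u_k-tq^ru_{r+2},\\
A_j&=\sum_{m=j}^{r-1}c_mS_q(m+1,j+1)+\frac{u_1u_2}{\lambda^2}S_q(r,j+1),\\
c_m&=\sum_{k=r-m+1}^{r+1}\left\{\binom{k-2}{r-m}+q_1x_1\binom{k-2}{r-m-1}\right\}(-q_1)^{k-r+m-2}\\
&\hspace{8em}\times\left(\frac{u_k+q_1u_{k+1}}{\lambda}-u_1^{k-r-2}u_{r+2}\right),\\
\widetilde{B}_j&=q\,\frac{(q,a_1,\ldots,a_{r+1};q)_j}{(b_1,\ldots,b_{r+1};q)_j}
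\left(\frac{z}{q_1}\right)^j.
\end{align*}
\end{mth}

We prove this as an identity in $\cR$. The same proof applies to complex
parameters (Remark \ref{analytic}).

The proof in \cite{LW}, which is the only one known to us, derives and solves a
system of $q$-difference equations for sums of interpolated polylogarithms. It
then expands special values of these polylogarithms in $t$-$q$MZVs, and recovers
$\Psi_0^t$ by inverting a linear system for $r$ generating functions. The closest
later work is that of Li and Pan \cite{LP}, who treat truncated sums without the
admissibility condition. Their product formula involves, up to normalization, the
polynomials $P$ and $Q$ of \S\ref{Proof}, and it too is derived from a
$q$-difference equation.

Our proof omits all of these steps, because it sums over the entries of $\bk$
first. Its elementary ingredients are known. This order of summation occurs in
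Granville's proof of the sum formula \cite{G}. The exponent of $t$ is read as a
number of equalities in \cite{Ba,HMS,K}, and the resulting product appears in Kuba
\cite[Theorem 1]{K}. For $r=1$ and $q\to1$, Hirose, Murahara and Saito \cite{HMS}
use the multiplicativity of the monomials and the factorization in Proposition
\ref{param}\,(i). See also Wang \cite{Wa} for a direct product expansion in the
setting of finite multiple zeta values. What we add is that this kind of summation
yields the whole main theorem, once $x_j$ and $c_m$ are recognized as Taylor
coefficients. No result from these papers is assumed below.

In \S\ref{Special} we write out two small cases for orientation. In
\S\ref{Product} we reduce $\Psi_0^t$ to a single sum, and in \S\ref{Proof} we
identify this sum with the right-hand side of the main theorem.

\section{Special cases of main theorem}\label{Special}

\subsection{The case of $r=1$}
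Here $\lambda^2c_0=u_3-u_1u_2$, so that $\lambda^2A_0=u_3$ and
$$
\Psi_0^t=\frac{qu_3}{(1-qu_1)(1-tu_2)-tqu_3}\
{}_3\phi_2\left[\begin{array}{c}q,a_1,a_2\\ b_1,b_2\end{array};q,z\right].
$$
The formulas of Okuda--Takeyama \cite{OT} and Takeyama \cite{T} are the cases
$t=0$ and $t=1$, as explained in \cite[\S2.1]{LW}.

\subsection{The case of $r=2$}
Here $\lambda^2c_0=u_4-u_1u_3$ and $\lambda^2c_1=\lambda u_3-q_1u_4-u_1u_2$. The
theorem involves two ${}_4\phi_3$ series, with
$$
\lambda^2A_0=u_3+q(u_4-u_1u_3),\qquad \lambda^2A_1=q\{u_3-q_1(u_4-u_1u_3)\}.
$$
In both cases the negative powers of $u_1$ cancel. Proposition \ref{param} shows
that this happens for every $r$.

\section{Direct summation of $t$-$q$MZVs}\label{Product}

Put $w_k=u_{k+1}$ for $1\leq k\leq r$ and $w_k=u_1^{k-r-1}u_{r+2}$ for $k\geq r+1$.
We define two elements of $\Q[q,s][[u_1,\ldots,u_{r+2}]]$ by
$$
W(s)=\sum_{k\geq1}w_k(s-q_1)^{k-1},\qquad
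V(s)=\sum_{k\geq2}w_k(s-q_1)^{k-2}=\frac{W(s)-u_2}{s-q_1}.
$$
Since $1/[n]-q_1=q^n/[n]$, we have
\begin{equation}\label{FG}
F_n:=\sum_{k\geq1}w_kf_k(n)=\frac{W(1/[n])}{[n]},\qquad
G_n:=\sum_{k\geq2}w_kf_k(n)=\frac{q^nV(1/[n])}{[n]^2}.
\end{equation}

\begin{prop}\label{prod}
We have
$$
\Psi_0^t=\sum_{m\geq1}\frac{G_m}{1-tF_m}\prod_{n=1}^{m-1}\frac{1+(1-t)F_n}{1-tF_n}.
$$
\end{prop}

\noindent
The proof rests on the following form of the definition of $t$-$q$MZVs.

\begin{lem}\label{weak}
For an admissible index $\bk$,
$$
\zeta_q^t(\bk)=\sum_{m_1\geq\cdots\geq m_l\geq1}t^{\sharp E}f_{k_1}(m_1)\cdots f_{k_l}(m_l),
\qquad E=\{i\mid m_i=m_{i+1}\}.
$$
\end{lem}

\begin{proof}
From $1/[n]=q^n/[n]+q_1$ we get the familiar rule
$$
f_a(n)f_b(n)=f_{a+b}(n)+q_1f_{a-1+b}(n).
$$
Collect the terms with a given set $E$, and apply this rule at every $i\in E$. The
result is the sum of $t^{\sharp E}q_1^{\nu}\zeta_q(\bp)$ over the fillings $\bp$
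whose commas are exactly the boxes outside $E$, where $\nu$ counts the boxes
filled with ``$-1+$''. Here $\sharp E=l-\dep(\bp)$ and $\nu=\wt(\bk)-\wt(\bp)$, so
the sum over all $E$ is $\zeta_q^t(\bk)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
The monomial in $u_1,\ldots,u_{r+2}$ attached to a one-entry index $(k)$ is $w_k$.
Weight, depth and $i$-heights are additive over the entries, so the monomial
attached to $\bk$ is $w_{k_1}\cdots w_{k_l}$. Insert Lemma \ref{weak} and sum over
$k_1\geq2$ and $k_2,\ldots,k_l\geq1$ first. This gives
$$
\Psi_0^t=\sum_{l\geq1}\ \sum_{m_1\geq\cdots\geq m_l\geq1}t^{\sharp E}G_{m_1}F_{m_2}\cdots F_{m_l}.
$$
The terms may be rearranged freely in $\cR$, because each monomial comes from
finitely many indices and $q^{m_1}$ divides $f_{k_1}(m_1)$.

Fix $m_1=m$. To choose $(m_2,\ldots,m_l)$ is to choose, independently for each
$n\leq m$, the number $d\geq0$ of its entries equal to $n$. The value $n=m$
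contributes the factor $\sum_{d\geq0}(tF_m)^d=1/(1-tF_m)$, and each $n<m$
contributes
\[
1+\sum_{d\geq1}t^{d-1}F_n^d=\frac{1+(1-t)F_n}{1-tF_n}.\qedhere
\]
\end{proof}

\section{Proof of main theorem}\label{Proof}

It remains to rewrite Proposition \ref{prod} in the notation of \S\ref{Intro}. We
collect that notation in three polynomials:
\begin{gather*}
P(X)=\prod_{i=1}^{r+1}(X+\alpha_i),\qquad Q(X)=\prod_{i=1}^{r+1}(X+\beta_i),\\
C(X)=\sum_{m=0}^{r-1}c_mX^m+\frac{u_1u_2}{\lambda^2}X^{r-1}.
\end{gather*}

\subsection{Relation between $W(s)$ and the parameters}

\begin{prop}\label{param}
The following identities hold.
\begin{itemize}
\item[(i)] $(1-x_1s)\{1+(1-t)sW(s)\}=s^{r+1}P(1/s)$ and\\
$(1-x_1s)\{1-tsW(s)\}=s^{r+1}Q(1/s)$.
\item[(ii)] $(1-x_1s)\,sV(s)=\lambda s^{r}C(1/s)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\rho=u_{r+2}/u_1^r$ and $v_k=u_k-\rho u_1^{k-2}$, so that $v_{r+2}=0$. The
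difference $w_k-\rho u_1^{k-1}$ is $v_{k+1}$ for $k\leq r$ and is $0$ for $k>r$.
Summing a geometric series and using $1-u_1(s-q_1)=\lambda(1-x_1s)$, we find
\begin{equation}\label{WV}
\begin{aligned}
W(s)&=\sum_{k=2}^{r+1}v_k(s-q_1)^{k-2}+\frac{\rho}{\lambda(1-x_1s)},\\
V(s)&=\sum_{k=2}^{r+1}v_{k+1}(s-q_1)^{k-2}+\frac{\rho u_1}{\lambda(1-x_1s)}.
\end{aligned}
\end{equation}

(i) For $2\leq j\leq r+2$, the Taylor coefficient of $s^{j-2}$ in $W(s)$ is
$$
\sum_{k=j}^{r+1}\binom{k-2}{j-2}(-q_1)^{k-j}v_k+\frac{\rho u_1^{j-2}}{\lambda^{j-1}},
$$
which is $x_j$ by \eqref{xj}. By \eqref{WV}, $(1-x_1s)W(s)$ is a polynomial in $s$
of degree at most $r$. Hence
$$
(1-x_1s)\,sW(s)=x_2s+\sum_{j=2}^{r+1}(x_{j+1}-x_1x_j)s^j.
$$
Multiply by $1-t$ or by $-t$, add $1-x_1s$, and compare with \eqref{ab}.

(ii) Since $sV(s)=W(s)+q_1V(s)-u_2$, equation \eqref{WV} gives
$$
(1-x_1s)\,sV(s)=\sum_{k=2}^{r+1}(v_k+q_1v_{k+1})(1-x_1s)(s-q_1)^{k-2}
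+\rho-u_2+\frac{u_1u_2}{\lambda}s.
$$
This is a polynomial of degree at most $r$, and the left-hand side shows that its
constant term is $0$. Let $0\leq m\leq r-1$. The coefficient of $s^{r-m}$ in
$(1-x_1s)(s-q_1)^{k-2}$ is
$$
\left\{\binom{k-2}{r-m}+q_1x_1\binom{k-2}{r-m-1}\right\}(-q_1)^{k-r+m-2},
$$
which vanishes for $k\leq r-m$. Also
$$
v_k+q_1v_{k+1}=u_k+q_1u_{k+1}-\lambda u_1^{k-r-2}u_{r+2}.
$$
Thus the coefficient of $s^{r-m}$ in the sum over $k$ is $\lambda c_m$, term by
term. The remaining term $u_1u_2s/\lambda$ accounts for the last term of $C$.
\end{proof}

The left-hand sides in Proposition \ref{param} show that $P$, $Q$ and $C$ have
coefficients in $\cR$, and that $P$ and $Q$ reduce to $X^{r+1}$ when all $u_i$ are
$0$. In particular, $P([n])$ and $Q([n])$ are units of $\cR$ for $n\geq1$.

\subsection{Expression of $\Psi_0^t$ in terms of $q$-shifted factorials}

\begin{prop}\label{single}
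We have
$$
\Psi_0^t=\frac{q\lambda^2}{D}\sum_{N\geq0}C([N+1])\,T_N,\qquad
T_N=\frac{(a_1,\ldots,a_{r+1};q)_N}{(b_1,\ldots,b_{r+1};q)_N}z^N.
$$
\end{prop}

\begin{proof}
By \eqref{FG} and Proposition \ref{param} with $s=1/[n]$,
$$
\frac{1+(1-t)F_n}{1-tF_n}=\frac{P([n])}{Q([n])},\qquad
\frac{G_n}{1-tF_n}=\frac{\lambda q^nC([n])}{Q([n])}.
$$
So Proposition \ref{prod}, with $m=N+1$, reads
$$
\Psi_0^t=\frac{q\lambda}{Q(1)}\sum_{N\geq0}C([N+1])\prod_{n=1}^N\frac{qP([n])}{Q([n+1])}.
$$
The product is $T_N$, because
\begin{equation}\label{ratio}
\frac{qP([n])}{Q([n+1])}=q\prod_{i=1}^{r+1}\frac{q/a_i-q^n}{q^2/b_i-q^{n+1}}
=z\prod_{i=1}^{r+1}\frac{1-a_iq^{n-1}}{1-b_iq^{n-1}}.
\end{equation}
Finally, Proposition \ref{param}\,(i) with $s=1$ and the definition of $W$ give
\[
Q(1)=\frac{1-qu_1}{\lambda}\left(1-t\sum_{k=2}^{r+1}q^{k-2}u_k
-\frac{tq^ru_{r+2}}{1-qu_1}\right)=\frac D\lambda.\qedhere
\]
\end{proof}

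\subsection{Relation between $\Psi_0^t$ and ${}_{r+2}\phi_{r+1}$}

For $N,j\geq0$, write $\fall Nj=[N][N-1]\cdots[N-j+1]$. This is $1$ for $j=0$ and
$0$ for $j>N$. The last step uses a shifted form of Carlitz's expansion \cite{C}.

\begin{lem}\label{stirling}
For $m,N\geq0$, we have $[N+1]^m=\sum_{j=0}^mS_q(m+1,j+1)\fall Nj$.
\end{lem}

\begin{proof}
For $m=0$ both sides are $1$. From $[N+1]=[j+1]+q^{j+1}[N-j]$ we get
$$
[N+1]\fall Nj=[j+1]\fall Nj+q^{j+1}\fall N{j+1}.
$$
So multiplying the identity for $m$ by $[N+1]$ gives $\fall Nj$ the coefficient
$[j+1]S_q(m+1,j+1)+q^jS_q(m+1,j)=S_q(m+2,j+1)$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of the main theorem]
Lemma \ref{stirling} gives $C([N+1])=\sum_{j=0}^{r-1}A_j\fall Nj$. Substituting
this into Proposition \ref{single} and putting $N=n+j$, we obtain
$$
\Psi_0^t=\frac{\lambda^2}{D}\sum_{j=0}^{r-1}A_j\sum_{n\geq0}q\fall{n+j}j\,T_{n+j}.
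$$
Now $\fall{n+j}j=q_1^{-j}(q;q)_{n+j}/(q;q)_n$ and $(a;q)_{n+j}=(a;q)_j(aq^j;q)_n$.
Therefore
$$
q\fall{n+j}j\,T_{n+j}=\widetilde B_j\,
\frac{(q^{j+1},a_1q^j,\ldots,a_{r+1}q^j;q)_n}{(q,b_1q^j,\ldots,b_{r+1}q^j;q)_n}z^n,
$$
which is $\widetilde B_j$ times the $n$th term of the required
${}_{r+2}\phi_{r+1}$. By \eqref{ratio} that term lies in $q^n\cR$, so each series
converges in $\cR$. This proves the theorem.
\end{proof}

\begin{rmk}\label{analytic}
The theorem also holds for complex $q$ and $t$ with $0<|q|<1$ and all sufficiently
small complex $u_1,\ldots,u_{r+2}$. Only convergence has to be checked. Put
$M=|q_1|/(1-|q|)$, so that $|1/[n]|\leq M$ for $n\geq1$, and put
$$
\eta=\sum_{k\geq1}|w_k|M^k,\qquad \theta=\frac{\eta}{1-|t|\eta}.
$$
Both tend to $0$ with the $u_i$. When $|t|\eta<1$, the absolute values of all terms
in the proof of Proposition \ref{prod} add up to at most
$\sum_{m\geq1}|q|^m\theta(1+\theta)^{m-1}$, which is finite for small $u_i$. If also
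$M|x_1|<1$, then no $Q([n])=[n]^{r+1}(1-x_1/[n])(1-tF_n)$ vanishes. Lastly,
Proposition \ref{param}\,(i) with $s=q_1$ gives
$$
z=q\,\frac{1+(1-t)q_1u_2}{1-tq_1u_2}
$$
for every $r$. Hence $|z|<1$ for small $u_2$, and the hypergeometric series
converge absolutely.
\end{rmk}

\end{document}
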